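\documentclass[11pt]{article}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\Hm{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Sharp Upper Bound for the Nodal Sets of Neumann Laplace Eigenfunctions on $C^{1,1}$ Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that, in a bounded $C^{1,1}$ domain of $\R^n$, the zero set of a Neumann Laplace eigenfunction with eigenvalue $\lambda$ has $(n-1)$-dimensional measure at most $C\sqrt\lambda$. Earlier proofs treat boundary cubes of large and of small doubling index by two separate arguments. We replace both by one telescoping sum.
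\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the sharp bound on the size of the nodal sets of Neumann eigenfunctions. We write $Z(u)$ for the set of zeros of a real function $u$ in its open domain, and $\nu$ for the outer unit normal. The following theorem is due to Fazliani \cite{Faz} and to Chen and Yang \cite{CY}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded $C^{1,1}$ domain. There is a constant $C=C(\Omega)$ such that every $u\not\equiv0$ with $\Delta u+\lambda u=0$ in $\Omega$ and $\partial u/\partial\nu=0$ on $\partial\Omega$ satisfies
\[
\Hm^{n-1}(Z(u))\le C\sqrt\lambda .
\]
\end{theorem}

Like \cite{Faz} and \cite{CY}, we use the scheme that Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN} devised for the Dirichlet problem. A cube on the boundary is subdivided repeatedly, and an interior nodal estimate is applied to the pieces away from the boundary. The difficulty is to find, at each step, one boundary subcube that is better than its parent. In the earlier proofs this subcube comes from a version of Logunov's hyperplane lemma \cite[Lemma 4.1]{Lup}, which rests on a stability theorem for the Cauchy problem and applies only when the doubling index is large. Small indices then require a second argument. Fazliani invokes Logunov's polynomial bound on nodal volume. Chen and Yang find a zero-free subcube by approximating with a mixed boundary value problem in a cylinder. For the Robin problem, Liu, Tian and Yang \cite{LTY} use compactness and a barrier.

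Our observation is that the Neumann problem needs no such distinction. In a boundary cube of doubling index $N$, the solution is not too small at some point of the boundary itself (Lemma \ref{trace}). The doubling indices of the dyadic cubes centred at this point telescope, so their \emph{sum} over all scales is at most $C(N+1)$. Moreover, on cubes that contain a zero, Harnack's inequality removes the additive constant from the almost monotonicity of the index. These two facts give the good subcube in one line, \eqref{telescope}, whatever the size of $N$.

Beyond textbook material we quote only two classical interior estimates: the almost monotonicity of the doubling index (Lemma \ref{mono}) and the Donnelly--Fefferman bound for harmonic functions in a ball (Lemma \ref{DF}). The earlier proofs use versions of both. Everything that concerns the boundary is proved below.

We recall some background. Yau \cite{Yau} conjectured that on a closed smooth manifold the nodal measure is comparable to $\sqrt\lambda$. In the analytic category this was established by Donnelly and Fefferman, first without boundary \cite{DF88} and then under Dirichlet or Neumann conditions \cite{DF90}. For smooth metrics, Logunov proved the lower bound \cite{Llow} and a polynomial upper bound \cite{Lup}, while a recent preprint \cite{OAI} presents counterexamples to the sharp upper bound. In Euclidean domains with non-analytic boundary, Zhu \cite{Zhu} gave polynomial bounds for smooth domains, and \cite{LMNN} gave the sharp Dirichlet bound for $C^1$ domains.

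Section \ref{prelim} fixes notation and reflects the solution across the boundary. Section \ref{doubling} introduces the doubling index and states a local nodal estimate, Theorem \ref{local}. Section \ref{boundary} contains the main step. We prove Theorem \ref{local} in Section \ref{localproof} and deduce Theorem \ref{main} in Section \ref{eigen}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We work in $\R^d$, where eventually $d=n+1$. Write $x=(x',x'')\in\R^{d-1}\times\R$ and
\[
H=\{x''=0\},\qquad Rx=(x',-x''),\qquad U=(-1,1)^d,\qquad Q_0=[-\tfrac14,\tfrac14]^d .
\]
For a set $E$, let $E^+=E\cap\{x''>0\}$. Cubes are closed, with sides parallel to the axes. The side length of $Q$ is $s(Q)$, and $aQ$ is the concentric cube of side $a\,s(Q)$; balls are dilated in the same way. Note that $q\subset Q$ implies $2q\subset2Q$.

By a \emph{solution} we mean a weak solution, in a subdomain of $U$, of
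\begin{equation}\label{pde}
\dv(A\nabla w)=0,
\end{equation}
where $A$ is a symmetric, uniformly elliptic, Lipschitz matrix on $U$. We use the following standard facts \cite[Chapter 8]{GT}. Solutions are $C^1$ and satisfy the maximum principle and Harnack's inequality. The Dirichlet problem in a cube with Lipschitz data has a unique solution that is continuous on the closed cube.

\subsection{Reflection across the boundary}

Let $G\subset\R^d$ be a $C^{1,1}$ domain. We call $h$ a \emph{Neumann harmonic function} in $G$ if it is $H^1$ on bounded open subsets of $G$ and $\int_G\nabla h\cdot\nabla\varphi=0$ for all $\varphi\in C^1_c(\R^d)$. The next lemma and its proof by mollifying the normal are known; see \cite{AE}, \cite[Appendix A]{Faz} and \cite[Section 2]{LTY}.

\begin{lemma}\label{reflect}
For each $p\in\partial G$ there are a bi-Lipschitz diffeomorphism $\Phi$ of $U$ onto a neighborhood of $p$, with $\Phi(0)=p$ and $\Phi(U^+)=\Phi(U)\cap G$, and a matrix $A$ as above with
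\begin{equation}\label{sym}
A(Rx)=RA(x)R,
\end{equation}
such that $v(x)=h(\Phi(x',|x''|))$ solves \eqref{pde} in $U$ for every Neumann harmonic function $h$.
\end{lemma}

\begin{proof}
We may assume that $p=0$ and that $G=\{x''>f(x')\}$ near $0$, with $f\in C^{1,1}$. The inward normal field $m=(-\nabla f,1)$ is Lipschitz. Fix $\eta\in C_c^\infty(\R^{d-1})$ with $\int\eta=1$ and put
\[
\Phi(x)=(x',f(x'))+x''\int m(x'+x''\xi)\,\eta(\xi)\,d\xi .
\]
Differentiating, and integrating by parts in $\xi$, we get
\begin{align*}
\partial_i\Phi&=(e_i,\partial_if(x'))-\int m(x'+x''\xi)\,\partial_i\eta\,d\xi\qquad(i<d),\\
\partial_d\Phi&=\int m(x'+x''\xi)\,\bigl(\eta-\dv(\xi\eta)\bigr)\,d\xi .
\end{align*}
Thus $D\Phi$ is Lipschitz, and on $H$ its columns are the tangent vectors $(e_i,\partial_if)$ and the inward normal $m$. Near $0$, therefore, $\Phi$ is a diffeomorphism that takes $H$ to $\partial G$ and the upper side of $H$ to $G$. After replacing $\Phi(x)$ by $\Phi(\delta x)$ with $\delta$ small, this holds on a neighborhood of $\overline U$.

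Define $A=|\det D\Phi|\,(D\Phi^TD\Phi)^{-1}$ for $x''\ge0$. On $H$ the last column of $D\Phi$ is orthogonal to the others, so $A=RAR$ there. Hence \eqref{sym} extends $A$ to a Lipschitz matrix on $U$. Finally, $v\in H^1(U)$, and for $\varphi\in C_c^1(U)$ and $\psi=\varphi+\varphi\circ R$,
\[
\int_UA\nabla v\cdot\nabla\varphi=\int_{U^+}A\nabla v\cdot\nabla\psi=\int_G\nabla h\cdot\nabla(\psi\circ\Phi^{-1})=0. \qedhere
\]
\end{proof}

In Sections \ref{doubling}--\ref{localproof}, the constants $c,C>0$ depend only on $d$, the ellipticity and Lipschitz constants of $A$, and the bi-Lipschitz constant of $\Phi$.

\section{Doubling Index}\label{doubling}

The doubling index $N_w(Q)$ of a function $w$ in a cube $Q$ is defined by
\[
M_w(Q)=\max_Q|w|,\qquad N_w(Q)=\log\frac{M_w(2Q)}{M_w(Q)} .
\]
Its almost monotonicity is a consequence of the frequency estimate of Garofalo and Lin \cite{GL}. We quote the formulation for cubes from \cite[Section 2.5]{LM}.

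\begin{lemma}\label{mono}
Let $w\not\equiv0$ be a solution in a domain containing $2Q$. Then every cube $q\subset Q$ satisfies $M_w(q)>0$ and
\[
N_w(q)\le C\,(N_w(Q)+1).
\]
\end{lemma}

We record two standard consequences.

\begin{corollary}\label{cor}
Let $w$ and $q\subset Q$ be as in Lemma \ref{mono}.
\begin{enumerate}
\item[(a)] If $s(q)\ge\theta s(Q)$, then $M_w(q)\ge e^{-C_\theta(N_w(Q)+1)}M_w(2Q)$, where $C_\theta$ also depends on $\theta>0$.
\item[(b)] If $w$ has a zero in $Q$, then $N_w(q)+1\le CN_w(Q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The cubes $q_t=(1-t)q+tQ$, $0\le t\le1$, lie in $Q$, and $q_{t'}\subset2q_t$ when $|t-t'|\le\theta/2$. So we pass from $q$ to $2Q$ in $\lceil2/\theta\rceil+1$ doublings, each controlled by Lemma \ref{mono}.

(b) Let $M=M_w(2Q)$. The solutions $M\pm w$ are nonnegative in $2Q$ and equal $M$ at a point of $Q$. By Harnack's inequality they are at least $cM$ on $Q$. Thus $M_w(Q)\le(1-c)M$, so $N_w(Q)\ge c$, and the claim follows from Lemma \ref{mono}.
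\end{proof}

Theorem \ref{main} will be derived from the following local estimate.

\begin{theorem}\label{local}
Let $h\not\equiv0$ be a Neumann harmonic function in $G$, and let $\Phi$ and $v$ be as in Lemma \ref{reflect}. Then
\[
\Hm^{d-1}\bigl(Z(h)\cap\Phi(Q_0^+)\bigr)\le CN_v(Q_0).
\]
\end{theorem}

Here $v\not\equiv0$ because $h$ is analytic in $G$. The interior counterpart of this theorem is the estimate of Donnelly and Fefferman \cite{DF88}; see also \cite[Section 2.6]{LM}.

\begin{lemma}\label{DF}
Let $B\subset\R^d$ be a ball of radius $r$, and let $h\not\equiv0$ be harmonic in a domain containing $\overline{8B}$. Then
\[
\Hm^{d-1}(Z(h)\cap B)\le C(d)\Bigl(1+\log\frac{\sup_{8B}|h|}{\sup_B|h|}\Bigr)r^{d-1}.
\]
\end{lemma}

\section{Cubes on the Boundary}\label{boundary}

In this section and the next, $v$ is the even solution of Theorem \ref{local}, and we write $M=M_v$ and $N=N_v$. A \emph{boundary cube} is a cube $Q\subset Q_0$ with centre on $H$.

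\subsection{A lower bound on the boundary}

The following lemma is a form of quantitative Cauchy uniqueness. The idea of deriving such estimates from an auxiliary solution that is small on one side of $H$ is classical \cite{ARRV}, and it is also used in \cite{LTY}. For an even solution, it suffices to subtract a suitable odd one.

\begin{lemma}\label{trace}
Every boundary cube $Q$ satisfies
\[
\max_{Q\cap H}|v|\ge e^{-C(N(Q)+1)}M(2Q).
\]
\end{lemma}

\begin{proof}
Normalize $M(2Q)=1$, and put $\varepsilon=\max_{Q\cap H}|v|$ and $K=N(Q)+1$. The even Lipschitz function $g=v-\max\{-\varepsilon,\min\{v,\varepsilon\}\}$ on $Q$ vanishes on $Q\cap H$, and satisfies $|g|\le1$ and $|v-g|\le\varepsilon$. Let $z$ be the solution in $Q$ with the Lipschitz boundary values $\operatorname{sgn}(x'')\,g$. Then $|z|\le1$. By \eqref{sym} and uniqueness $z$ is odd, so it vanishes on $Q\cap H$.

The solution $w=v-z$ therefore satisfies $|w|\le\varepsilon$ on $\partial(Q^+)$, and hence in $Q^+$. Since $w(x)+w(Rx)=2v(x)$, Corollary \ref{cor}(a) for $v$ gives
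\[
M_w(\tfrac14Q)\ge M(\tfrac14Q)\ge e^{-CK}.
\]
As $|w|\le2$, it follows that $N_w(\frac14Q)\le CK$. Now apply Corollary \ref{cor}(a) to $w$ in $\frac14Q$, with a cube $q$ of side $s(Q)/8$ in the upper half of $\frac14Q$. This gives
\[
\varepsilon\ge M_w(q)\ge e^{-CK}M_w(\tfrac14Q)\ge e^{-C'K}. \qedhere
\]
\end{proof}

\subsection{Division of a boundary cube}

Cubes without zeros contribute nothing to the nodal set, so we give them weight zero. For any cube $Q$ with $2Q\subset U$, define
\[
D(Q)=\begin{cases}
1+\sup_{q\subset Q}N(q)&\text{if $v$ has a zero in $Q$},\\
0&\text{otherwise}.
\end{cases}
\]
The definition and Corollary \ref{cor}(b) give, with no additive constant,
\begin{equation}\label{D}
D(q)\le D(Q)\le CN(Q)\qquad\text{whenever }q\subset Q .
\end{equation}

Given a boundary cube $Q$, divide $Q\cap H$ into $2^{k(d-1)}$ equal $(d-1)$-dimensional cubes. Each of them is $q\cap H$ for a boundary cube $q\subset Q$ of side $2^{-k}s(Q)$. Let $\mathcal B_k(Q)$ be the family of these cubes $q$.

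\begin{lemma}\label{halve}
There is an integer $k$ with $2\le k\le C$ such that, for every boundary cube $Q$, some $q\in\mathcal B_k(Q)$ satisfies $D(q)\le D(Q)/2$.
\end{lemma}

\begin{proof}
If $D(Q)=0$, any $q$ will do. Otherwise $N(Q)+1\le D(Q)$, so Lemma \ref{trace} provides $x\in Q\cap H$ with $|v(x)|\ge e^{-CD(Q)}M(2Q)$. Let $q_j$ be the cube of side $2^{-j}s(Q)$ centred at $x$. Then $q_0\subset2Q$ and $2q_j=q_{j-1}$. Choose $q\in\mathcal B_k(Q)$ containing $x$. It lies in each of $q_1,\dots,q_{k-1}$, so \eqref{D} gives
\begin{equation}\label{telescope}
(k-1)D(q)\le C\sum_{j=1}^{k-1}N(q_j)=C\log\frac{M(q_0)}{M(q_{k-1})}\le C\log\frac{M(2Q)}{|v(x)|}\le C_1D(Q).
\end{equation}
Since $C_1$ does not depend on $k$, we may take $k=\lceil2C_1\rceil+1$.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{localproof}

Fix $k$ as in Lemma \ref{halve}. Let $\mathcal G_0=\{Q_0\}$ and $\mathcal G_{j+1}=\bigcup_{Q\in\mathcal G_j}\mathcal B_k(Q)$. When a cube is divided, the weight $D$ does not increase on any subcube and is halved on at least one. Hence the sums $S_j=\sum_{Q\in\mathcal G_j}D(Q)s(Q)^{d-1}$ decay geometrically:
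\begin{equation}\label{decay}
S_{j+1}\le\bigl(1-2^{-k(d-1)-1}\bigr)S_j .
\end{equation}

For a boundary cube $Q$, let $W(Q)=Q\cap\{x''\ge2^{-k-1}s(Q)\}$ be the part of $Q$ above the cubes of $\mathcal B_k(Q)$. We claim that
\begin{equation}\label{slab}
\Hm^{d-1}\bigl(Z(h)\cap\Phi(W(Q))\bigr)\le CD(Q)s(Q)^{d-1}.
\end{equation}
If $D(Q)=0$, the set on the left is empty, so assume $D(Q)>0$. The distance from $W(Q)$ to the complement of $(2Q)^+$ is $2^{-k-1}s(Q)$, and $\Phi$ is bi-Lipschitz. We can therefore divide $W(Q)$ into at most $C$ equal cubes $q$, of side at least $c\,s(Q)$, for each of which there is a ball $B$ of radius at most $Cs(Q)$ with
\[
\Phi(q)\subset B,\qquad\overline{8B}\subset\Phi\bigl((2Q)^+\bigr)\subset G .
\]
By Corollary \ref{cor}(a),
\[
1+\log\frac{\sup_{8B}|h|}{\sup_B|h|}\le1+\log\frac{M(2Q)}{M(q)}\le C(N(Q)+1)\le CD(Q).
\]
Applying Lemma \ref{DF} in each of these balls proves \eqref{slab}.

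The sets $W(Q)$ with $Q\in\bigcup_j\mathcal G_j$ cover $Q_0^+$. By \eqref{slab}, \eqref{decay} and \eqref{D},
\[
\Hm^{d-1}\bigl(Z(h)\cap\Phi(Q_0^+)\bigr)\le C\sum_{j\ge0}S_j\le CD(Q_0)\le CN(Q_0).
\]
This proves Theorem \ref{local}. \qed

\section{Neumann Laplace Eigenfunctions}\label{eigen}

From now on, constants depend only on $\Omega$. Let $u$ be as in Theorem \ref{main}. If $\lambda=0$, then $u$ is a nonzero constant and $Z(u)$ is empty. Otherwise $\lambda$ is at least the first positive Neumann eigenvalue, so $1\le C\sqrt\lambda$.

\subsection{The harmonic extension and its doubling index}

Put $d=n+1$ and $G=\Omega\times\R$. Then $h(x,t)=u(x)e^{\sqrt\lambda\,t}$ is a Neumann harmonic function in $G$, and $Z(h)=Z(u)\times\R$. To each point $p$ of $X=\overline\Omega\times[0,1]$ we attach a map $\Psi:U\to\overline G$, independent of $u$:
\begin{itemize}
\item if $p\in\partial G$, let $\Psi(x)=\Phi(x',|x''|)$, with $\Phi$ from Lemma \ref{reflect};
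\item if $p\in G$, let $\Psi(x)=p+\delta x$, with $\delta$ so small that $\Psi(U)$ lies in a ball $B$ with $\overline{8B}\subset G$.
\end{itemize}
In both cases $h\circ\Psi$ is a nonzero solution in $U$ (with $A=I$ in the second), and $\Psi(\operatorname{int}Q_0)$ is a relatively open neighborhood of $p$ in $\overline G$. Choose finitely many of these maps $\Psi_i$ so that the sets $V_i=\Psi_i(\operatorname{int}Q_0)$ cover $X$, and put $v_i=h\circ\Psi_i$. Since the $v_i$ are continuous, $u$ is continuous on $\overline\Omega$. We normalize $\max_{\overline\Omega}|u|=1$.

The next lemma is the usual global doubling bound, proved by the usual chain argument; compare \cite{DF88,LMNN}.

\begin{lemma}\label{global}
For every $i$ we have $e^{-C\sqrt\lambda}\le M_{v_i}(Q_0)\le M_{v_i}(2Q_0)\le e^{C\sqrt\lambda}$.
\end{lemma}

\begin{proof}
The sets $\Psi_i(U)$ are bounded, so $|v_i|\le T:=e^{C\sqrt\lambda}$ for all $i$. Put $a_i=\log(T/M_{v_i}(Q_0))$, so that $N_{v_i}(Q_0)\le a_i$. If $V_i$ meets $V_j$, there is a cube $q\subset Q_0$, independent of $u$, with $\Psi_i(q)\subset V_j$. By Corollary \ref{cor}(a),
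\[
M_{v_j}(Q_0)\ge M_{v_i}(q)\ge e^{-C(a_i+1)}M_{v_i}(Q_0),
\]
and hence $a_j\le C(a_i+1)$. Some $V_i$ contains a point $(x,0)$ with $|u(x)|=1$, and for this $i$ we have $a_i\le\log T$. Since $X$ is connected, every $V_j$ is joined to this $V_i$ by a chain of intersecting members of our fixed finite cover. Thus $a_j\le C\sqrt\lambda$ for all $j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For every $i$ we have $\Hm^n(Z(h)\cap V_i)\le C\sqrt\lambda$. Indeed, if $\Psi_i$ is attached to a boundary point, this follows from Theorem \ref{local}, because $N_{v_i}(Q_0)\le C\sqrt\lambda$ by Lemma \ref{global}. If $\Psi_i$ is attached to an interior point, it follows from Lemma \ref{DF}, because $\sup_{8B}|h|\le e^{C\sqrt\lambda}$ and $\sup_B|h|\ge M_{v_i}(Q_0)\ge e^{-C\sqrt\lambda}$. Using the coarea inequality \cite[2.10.25]{Fed} in the variable $t$, we conclude that
\[
\Hm^{n-1}(Z(u))\le C\,\Hm^n\bigl(Z(u)\times[0,1]\bigr)\le C\sum_i\Hm^n(Z(h)\cap V_i)\le C\sqrt\lambda .
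\]
This proves Theorem \ref{main}. \qed

\end{document}
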